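\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\bk}{{\bf k}}\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}\newcommand{\bP}{{\bf P}}
\newcommand{\cL}{{\cal L}}\newcommand{\cR}{{\cal R}}
\begin{document}
\title{Coulomb drag to all orders in double quantum wells with a strong
magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The transresistivity of two diffusive electron layers in a strong
perpendicular magnetic field is obtained to all orders in the Coulomb
interaction, within the fluctuating hydrodynamics of guiding centers. We
prove that the usual second-order formula is an upper bound, and we replace
it by a closed expression whose relative error is bounded uniformly in the
screening length and the layer separation. For weak screening, the magnetic
enhancement of the drag crosses over to a law that does not contain the
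mobility and, for nondegenerate layers, is linear in the field.
\end{abstract}
\maketitle

Friction between neighboring electron layers has become a standard probe of
the electron-electron interaction in two dimensions~\cite{gr,rmp}. A current
density $J$ in one well builds up a field $E$ in a second, open-circuited
well a distance $d$ away, and experiments report the transresistivity
\begin{equation}
\rho=E/J\;.
\end{equation}
Wu, Cui, and Horing~\cite{wu} evaluated $\rho$ numerically in a quantizing
field $B$ and found Shubnikov-de Haas oscillations together with a large
enhancement. Other studies have treated the interplay of screening and
Landau quantization~\cite{bo}, magnetoplasmons~\cite{kh}, the sign changes
in high Landau levels~\cite{vo,go}, graphene~\cite{tse}, and viscous
electron liquids~\cite{ap}. All of these theories are of second order in the
screened interlayer interaction; third-order terms have been studied at
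$B=0$~\cite{lk}. In the diffusive regime the second-order drag is inversely
proportional to the diffusion constant, so it grows without limit as the
Landau levels narrow. It then becomes inconsistent, because interlayer
friction itself speeds up the relaxation of the density fluctuations that
cause it. We know of no controlled treatment of this feedback.

In this letter we sum the feedback to all orders, for two wells that need
not be alike. We take nonlinear fluctuating hydrodynamics as the model and
prove two-sided bounds within it, with no closure approximation. The closest
earlier results lie outside the drag literature. Diffusion proportional to
$1/B$ due to thermal electric fields is familiar for plasmas~\cite{tm} and
nondegenerate electron liquids~\cite{dy}. A diffusivity growing as the
square root of a logarithm is known for two-dimensional fluids~\cite{fns},
and has been proved for a passive tracer in a frozen random
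flow~\cite{cht,cmow,abk}. Here, by contrast, the densities generate the flow
that carries them, and screening and a finite $d$ must be included.

We set $\hbar=k_B=1$ and $\alpha=(eB)^{-1/2}$. Well $j=1,2$ has mean density
$n_j$, compressibility $\chi_j$, diffusion constant $D_j$, and longitudinal
conductivity $e^2M_j$, where $M_j=\chi_jD_j$. The interactions within and
between the wells are $v(q)=2\pi e^2/\kappa q$ and $U(q)=v(q)e^{-qd}$. In a
periodic square of area $\Omega$, the density fluctuations
$\Omega^{-1/2}\sum_\bq\delta n_j(\bq)e^{i\bq\cdot{\bf r}}$, with
$0<q\le\Lambda$, have the free energy
\begin{equation}
H=\frac12\sum_{\bq,i,j}\delta n_i(-\bq)K_{ij}(q)\delta n_j(\bq)\;,\qquad
K_{ij}=\frac{\delta_{ij}}{\chi_j}+V_{ij}\;,\qquad
V=\begin{pmatrix}v&U\\U&v\end{pmatrix}.
\end{equation}
They obey the continuity equation, projected on $q\le\Lambda$, with the
particle currents
\begin{equation}
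\label{model}
{\bf J}_j=M_j({\bf f}_j-\nabla\mu_j)
+\alpha^2(n_j+\delta n_j)\,\hat{\bf z}\times({\bf f}_j-\nabla\mu_j)
+\boldsymbol{\xi}_j\;.
\end{equation}
Here $\mu_i=\sum_jK_{ij}\delta n_j$, ${\bf f}_j$ is a uniform applied force,
and $\boldsymbol{\xi}_j$ is white noise of strength $2TM_j$.
Equation~(\ref{model}) assumes isothermal local equilibrium on scales above
$1/\Lambda$, and relaxation rates small compared with $T$. It keeps the
density dependence of $\sigma_{xy}$ and omits that of $\chi_j$ and
$\sigma_{xx}$. The latter, which produces the negative drag of
Ref.~\cite{vo}, is smaller by a factor of order $D_j/\alpha^2T$. For low
Landau levels of width $\Gamma$ this factor is of order $\Gamma/T$, which we
take to be small.

The force on well 1 is ${\bf F}=-\int d^2r\,\delta n_1\nabla\mu_1$, and that
on well 2 is $-{\bf F}$. At ${\bf f}_j=0$ the nonlinear term of
Eq.~(\ref{model}) conserves $H$ and phase-space volume. The Gaussian weight
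$e^{-H/T}$ is therefore stationary, and it defines the scalar product
$\langle\phi,\psi\rangle=\langle\phi^*\psi\rangle$. Observables evolve by
$e^{-\cL t}$ with $\cL=S-A$. The symmetric operator $S\ge0$ describes
diffusion and noise, and the antisymmetric operator $A$ describes the
nonlinear drift. Applied forces translate the two density patterns with
velocities ${\bf u}_j=\alpha^2\hat{\bf z}\times{\bf f}_j$, which changes $H$
at the rate $-({\bf u}_1-{\bf u}_2)\cdot{\bf F}$. Solving the stationary
Fokker-Planck equation to first order in ${\bf u}_j$ gives
$\langle{\bf F}\rangle/\Omega=-\gamma({\bf u}_1-{\bf u}_2)$, with
\begin{equation}
\label{kubo}
\gamma=\frac{\langle F,\cL^{-1}F\rangle}{\Omega T}\;,\qquad F\equiv F_x\;.
\end{equation}
There is no transverse friction, because the symmetry
$\delta n_j(x,y)\to-\delta n_j(x,-y)$ preserves $F_x$ and reverses $F_y$.
The mean current in well 1 is thus
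$M_1{\bf f}_1+n_1{\bf u}_1+\alpha^4\gamma({\bf f}_1-{\bf f}_2)$, and likewise
in well 2. Inverting these relations for $\sigma_{xx}\ll\sigma_{xy}$ gives
$\rho=\gamma/e^2n_1n_2$. Every $\rho$ below is related to the corresponding
$\gamma$ in this way.

The second-order formula used in Ref.~\cite{wu} is
\begin{equation}
\label{rpa}
\gamma^{(2)}=\frac{1}{16\pi^2T}\int_0^\Lambda dq\,q^3\int_{-\infty}^\infty
d\omega\left|\frac{U}{\varepsilon}\right|^2
\frac{{\rm Im}\Pi_1\,{\rm Im}\Pi_2}{\sinh^2(\omega/2T)}\;,
\end{equation}
with $\varepsilon=(1-v\Pi_1)(1-v\Pi_2)-U^2\Pi_1\Pi_2$. In our regime
$\Pi_j=-M_jq^2/(D_jq^2-i\omega)$ and $\omega\ll T$. The frequency integrand
then equals $4T^2U^2M_1M_2q^4/[(\omega^2+z_1^2)(\omega^2+z_2^2)]$, where
$z_{1,2}$ are the eigenvalues of the relaxation matrix $q^2M_iK_{ij}$. Hence
\begin{equation}
\label{y}
\gamma^{(2)}=\int_0^\Lambda y(q)\,dq\;,\qquad
y=\frac{Tq^3U^2}{4\pi R\det K}\;,\qquad
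R=z_1+z_2=q^2[D_s+(M_1+M_2)v]\;,
\end{equation}
where $D_s=D_1+D_2$. To state our results, we put $D=\min(D_1,D_2)$ and
\begin{equation}
g=\frac{\alpha^2e^2}{\kappa}\sqrt{\pi T(\chi_1+\chi_2)}\;,\qquad
\lambda=\frac{g^2}{D^2}\;,\qquad
\gamma_c=\frac{D_s\chi_1\chi_2}{\alpha^4(\chi_1+\chi_2)}\;.
\end{equation}
For identical wells, $\rho_c$ is simply the longitudinal resistivity of an
isolated well. We shall prove that, as $\Omega\to\infty$, every limit point
of $\rho$ satisfies
\begin{equation}
\label{upper}
\rho\le\rho^{(2)}
\end{equation}
and
\begin{equation}
\label{main}
\frac{1}{1+C\lambda}\le\frac{\rho}{\bar\rho}\le1+C\lambda\;,\qquad
\bar\rho=\sqrt{\rho_c^2+2\rho_c\rho^{(2)}}-\rho_c\;.
\end{equation}
The constant $C$ is a pure number, independent of all parameters including
$\Lambda$. This uniformity is essential: weak screening can make
$\rho^{(2)}/\rho_c$ arbitrarily large at small $\lambda$, and
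Eq.~(\ref{main}) stays accurate there while perturbation theory fails. In
what follows, $\lesssim$ and $O(\cdot)$ hide only pure numbers.

We begin with the two density modes of the double well,
\begin{equation}
s=(\delta n_1+\delta n_2)\sqrt{\frac{\det K}{Th}}\;,\qquad
m=\frac{\mu_1-\mu_2}{\sqrt{Th}}\;,\qquad
h=\frac1{\chi_1}+\frac1{\chi_2}+2(v-U)\;,
\end{equation}
which are orthonormal at each $\bq$. Writing
$(\delta n_1,\delta n_2)^{\sf T}=N(q)(s,m)^{\sf T}$, we have
$N^{\sf T}KN=T$ and $\det N=-T/\sqrt{\det K}$. Wick products of the modes
form a bosonic Fock space, with annihilation operators $b_s(\bq)$ and
$b_m(\bq)$. The operator $S$ acts on each quantum through the positive matrix
$\hat R(q)=Tq^2N^{-1}{\rm diag}(M_j)(N^{-1})^{\sf T}$, whose trace is $R(q)$.

Three properties of the modes will be needed. First, $V\ge0$ implies that the
covariance obeys $TK^{-1}\le T\,{\rm diag}(\chi_j)$. For
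$X=\sum_jc_j\delta n_j(\bk)$ it follows that
\begin{equation}
\label{coer}
\langle X,SX\rangle=Tk^2\sum_jM_j|c_j|^2\ge Dk^2|c|^2\;,\qquad
|c|^2\equiv T\sum_j\chi_j|c_j|^2\ge\|X\|^2\;.
\end{equation}
In particular $\hat R(q)\ge Dq^2$ and $R(q)\ge2Dq^2$. Second, $h$ decreases
with $q$, while $qh$ and $R/q$ increase. Since $(1-e^{-x})/x\ge e^{-x}$, we
have $h(k)e^{-Pd}\le h(P)$ for all $k$ and $P$. Moreover $Th/\det K$ is the
variance of $\delta n_1+\delta n_2$, which is at most $T(\chi_1+\chi_2)$.
Therefore
\begin{equation}
\label{gb}
\alpha^4Th(k)P^2U(P)^2/\det K(P)\le4\pi g^2\;.
\end{equation}
Third, the modes vary slowly with $q$. The matrix $V$ has fixed eigenvectors
and eigenvalues $v\pm U$, which gives $-2K\le qK'\le0$. For $Y=qN^{-1}N'$
this means $\|Y+Y^{\sf T}\|\le2$. The first row of $N^{-1}$ is always
parallel to $(1,1)$, so $Y$ is triangular and $\|Y\|\lesssim1$. Consequently,
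if $|q/P-1|\le x\le1/4$,
\begin{equation}
\label{lip}
N(q)=N(P)[1+O(x)]\;,\qquad\|\hat R(q)-\hat R(P)\|\lesssim xR(P)\;.
\end{equation}

The upper bound now follows from an argument that is standard for eddy
diffusivities~\cite{am}. In terms of the modes,
\begin{equation}
F=\sum_\bP F(\bP)\,s(\bP)m(-\bP)\;,\qquad
F(\bP)=-iP_xTU(P)/\sqrt{\det K(P)}\;.
\end{equation}
Since $F(\bP)$ is odd, only the antisymmetric pairs
$s(\bP)m(-\bP)-m(\bP)s(-\bP)$ occur, and $S$ multiplies such a pair by the
trace $R(P)$. With the notation
$\|\phi\|_\pm^2=\langle\phi,S^{\pm1}\phi\rangle$, we find
$\|F\|_-^2/\Omega T\to\gamma^{(2)}$. At finite $\Omega$ the operator $S$ has
a gap, so $\cL$ is invertible on functions of zero mean. Antisymmetry of $A$
gives $\|\cL^{-1}\phi\|_+^2={\rm Re}\langle\phi,\cL^{-1}\phi\rangle$.
(Integrations by parts are justified by cutting off with functions of $H$,
which commute with $A$.) The Schwarz inequality then yields
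\begin{equation}
\label{res}
\|\cL^{-1}\phi\|_+\le\|\phi\|_-\;,
\end{equation}
and the choice $\phi=F$ proves Eq.~(\ref{upper}).

To prove Eq.~(\ref{main}) we construct an approximate solution of
$\cL\psi=F$, assuming at first that $\lambda\le1$. The Fock-space method for
such equations, and the use of a diagonal self-energy in it, come from
Refs.~\cite{lqsy,cgt}. We add a restriction to geometrically growing wave
vectors, which makes the error independent of the number of quanta.
Multiplication by a mode $a(\bq)$ is $b_a^\dagger(\bq)+b_a(-\bq)$, and
differentiation with respect to it is $b_a(\bq)$. Thus $A$ could change the
number of quanta by $+1$, $-1$, or $-3$. Antisymmetry excludes the last
possibility and gives $A=A_+-A_+^\dagger$, where $A_+$ splits one quantum in
two according to
\begin{equation}
\label{vertex}
AX=\frac{\alpha^2}{\sqrt\Omega}\sum_\bP(\bk\times\bP)_z\sum_{ij}
c_iV_{ij}(p)\,\delta n_j(\bp)\delta n_i(\bq)\;,\qquad
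\bp,\bq=\frac\bk2\pm\bP\;.
\end{equation}
Because $|\bk\times\bP|\le kp$, the coefficients of this expression in the
$s,m$ basis are $\lesssim gk|c|/\sqrt\Omega$.

The dominant splittings lie in the region
$\cR(\bk)=\{\bP:4k\le P\le\Lambda-k\}$. There we replace $V(p)$ by $V(P)$.
The intralayer terms then cancel between $\bP$ and $-\bP$, and the sum over
$i,j$ reduces to
$\frac12(c_1-c_2)U(P)[\delta n_2(\bp)\delta n_1(\bq)
-\delta n_1(\bp)\delta n_2(\bq)]$. Next we replace $N(p)$ and $N(q)$ by
$N(P)$. Each replacement changes the coefficients by
$\lesssim(k/P)gk|c|/\sqrt\Omega$. For the first this follows from
$|V_{ij}'(P)|\le v(P)/P$. For the second it follows from Eq.~(\ref{lip}) and
$|(c_1-c_2)\det N|\le|c|\sqrt{T(\chi_1+\chi_2)}$. Finally, $c_1-c_2$ vanishes
for $s(\bk)$ and equals $\sqrt{h(k)/T}$ for $m(\bk)$. We obtain
$A_+=A_0+A_1$, with
\begin{gather}
A_0=\sum_\bk\sum_{\bP\in\cR(\bk)}w(\bk,\bP)\,
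b_s^\dagger(\bp)b_m^\dagger(\bq)b_m(\bk)\;,\\
w=\alpha^2(\bk\times\bP)_zU(P)\sqrt{\frac{Th(k)}{\Omega\det K(P)}}\;,\qquad
w^2\le\frac{4\pi g^2k^2}{\Omega}\;.\label{w}
\end{gather}
The coefficients of the remainder $A_1X$ are
$\lesssim\zeta gk|c|/\sqrt\Omega$, where $\zeta=k/P$ in $\cR(\bk)$ and
$\zeta=1$ elsewhere.

The remainder produces no large logarithm. Let
$\eta(\bp,\bq)=|\bp+\bq|\min(p,q)$. Then
$\Omega^{-1}\sum_\bP\zeta^2/\eta\lesssim1$ for every $\bk$. Indeed, the disk
$P<4k$ contributes $\lesssim k^{-1}\int_{p<5k}d^2p/p$, and $\cR(\bk)$
contributes $\lesssim k\int_{4k}^\infty dP/P^2$. The remaining shell has area
$\lesssim k\Lambda$, and $\eta\gtrsim k\Lambda$ on it. Let $W$ be the
operator that multiplies a Fock state by the sum of $\eta$ over all ordered
pairs of its quanta. The matrix element $\langle\phi,A_1\phi'\rangle$ is a
sum of terms $\langle b(\bq)b(\bp)\phi,b(\bk)\phi'\rangle$. The Schwarz
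inequality with weight $\eta$, followed by Eq.~(\ref{coer}), gives
\begin{equation}
\label{lemma}
|\langle\phi,A_1\phi'\rangle|^2\lesssim
\lambda D\,\langle\phi,W\phi\rangle\,\|\phi'\|_+^2\;.
\end{equation}

Repeated action of $A_0$ on $F$ generates a tree of states. A node of
generation $l$ is a sequence $(\bP_1,\dots,\bP_l)$, with
\begin{equation}
\bk_0=0\;,\qquad\bP_l\in\cR(\bk_{l-1})\;,\qquad
\bp_l,\bk_l=\tfrac12\bk_{l-1}\pm\bP_l\;,\qquad
x_l\equiv k_{l-1}/P_l\le\tfrac14\;.
\end{equation}
Its state is the Wick product of $s(\bp_1)\cdots s(\bp_l)m(\bk_l)$. Both
$p_l$ and $k_l$ lie between $7P_l/8$ and $9P_l/8$, and both exceed
$2p_{l-1}$. The node can therefore be read off from its state, and the states
are orthonormal. Two nodes share a set of wave vectors only if they differ by
$\bP_l\to-\bP_l$. The operator $A_0$ takes a node to its children. The
operator $A_0^\dagger$ merges only quanta whose wave numbers are within a
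factor $9/7$, so it takes a node to its parent and annihilates the first
generation.

We define a scale-dependent friction $\gamma_*(P)$ by
\begin{equation}
\label{flow}
-\frac{d\gamma_*}{dP}=\frac{yR}{Z}\;,\qquad
Z(P)=R(P)+\alpha^4P^2h(P)\gamma_*(P)\;,\qquad\gamma_*(\Lambda)=0\;.
\end{equation}
The second term of $Z$ is the damping of the mode $m$ by the friction
generated at shorter wavelengths. With $Z_l=(1+2x_l)Z(P_l)$, our trial
function $\psi$ has the following amplitudes on the tree:
\begin{equation}
\psi_1=F(\bP_1)/Z_1\;,\qquad
\psi_{l+1}=w(\bk_l,\bP_{l+1})\,\psi_l/Z_{l+1}\;.
\end{equation}
Then $Q\equiv\langle F,\psi\rangle=\Omega T\gamma_*(0)$. Here and below, sums
over $\bP$ are replaced by integrals. To justify this, one first keeps only
the nodes with $P_1\ge q_0>0$. There are then finitely many generations, and
the Riemann sums converge uniformly as $\Omega\to\infty$. The omitted part of
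$F$ is orthogonal to all retained nodes and has
$\|\cdot\|_-^2/\Omega T\to\int_0^{q_0}y\,dq$, so it drops out of the estimates
when $q_0\to0$ at the end.

The amplitude of $F+A_0\psi$ at a node is $Z_l\psi_l$. That of
$A_0^\dagger\psi$ is $G_l\psi_l$, where
\begin{equation}
G_l=\sum_{\bP\in\cR(\bk_l)}\frac{w(\bk_l,\bP)^2}{(1+2k_l/P)Z(P)}
=\alpha^4k_l^2h(k_l)\int_{4k_l}^{\Lambda-k_l}
\frac{-\gamma_*'(P)\,dP}{1+2k_l/P}\;,
\end{equation}
and $G_l=0$ if $\cR(\bk_l)$ is empty. By Eq.~(\ref{gb}),
$\alpha^4h(k)P|\gamma_*'(P)|\le\lambda D/2$ for all $k$ and $P$. The
integration range lies within $[P_l,\Lambda]$ and omits only a bounded length
of it in $\ln P$. Also, $\int_{4k}^\infty2k\,dP/P^2=1/2$. It follows that
\begin{equation}
0\le\alpha^4k_l^2h(k_l)\gamma_*(P_l)-G_l\lesssim\lambda DP_l^2\;.
\end{equation}
The monotonicity of $h$ and $qh$ places $k_l^2h(k_l)/P_l^2h(P_l)$ between
$1-x_l$ and $1+2x_l$. Hence
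\begin{equation}
\label{mis}
0\le Z_l-G_l-R(P_l)\lesssim x_lZ_l+\lambda DP_l^2\;.
\end{equation}

Two sums over all nodes control the error:
\begin{equation}
\label{sums}
\sum R(P_l)|\psi_l|^2\le Q\;,\qquad
\sum\frac{x_lZ_l^2}{DP_l^2}|\psi_l|^2\le\frac{\lambda Q}{2}\;.
\end{equation}
For the first, note that summing $Z_{l+1}|\psi_{l+1}|^2$ over the children of
a node gives $G_l|\psi_l|^2$. Thus $\sum(Z_l-G_l)|\psi_l|^2$ telescopes to
$Q$, and Eq.~(\ref{mis}) applies. For the second, $x_1=0$, and by
Eq.~(\ref{w}) the children of a node contribute
$|\psi_l|^2\sum_\bP k_lw^2/DP^3\le\lambda Dk_l^2|\psi_l|^2/2$. We then use
$Dk_l^2\le R(P_l)$ and the first sum. Since $Z_l\ge DP_l^2$, the second sum
also bounds $\sum x_lZ_l|\psi_l|^2$ and $\sum x_lDP_l^2|\psi_l|^2$.

We can now estimate the residual
\begin{equation}
r=\cL\psi-F=r_0-A_1\psi+A_1^\dagger\psi\;,\qquad
r_0=(S-A_0+A_0^\dagger)\psi-F\;.
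\end{equation}
The operator $S$ preserves each set of wave vectors. The amplitude $\psi_l$
is odd in $\bP_l$, so the last two quanta form an antisymmetric pair. By
Eq.~(\ref{lip}), $S$ acts on this pair as $R(P_l)$, with an error
$\lesssim x_lR(P_l)$ in norm. The other quanta contribute at most
$\sum_{i<l}R(p_i)\le R(P_l)\sum_{i<l}p_i/P_l\lesssim x_lR(P_l)$. Thus
$\|\psi\|_+^2\lesssim Q$. By Eq.~(\ref{mis}), the part of $r_0$ on a given
set of wave vectors has norm $\lesssim(x_lZ_l+\lambda DP_l^2)|\psi_l|$, and
$S\ge DP_l^2$ on that set. Let a tilde denote the substitution
$\delta n\to-\delta n$, which reverses the sign of states with an odd number
of quanta. Equation~(\ref{sums}) gives
\begin{equation}
\label{r0}
\|r_0\|_-^2\lesssim\lambda Q\;,\qquad
|\langle\tilde\psi,r_0\rangle|\lesssim\lambda Q\;.
\end{equation}

The terms containing $A_1$ obey the same bounds. On a node
$W\lesssim k_{l-1}P_l=x_lP_l^2$. This is because the last pair has total wave
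vector $\bk_{l-1}$, while for the other pairs we may use $\eta\le2pq$ and
$\sum_{i<l}p_i\lesssim k_{l-1}$. Hence
$D\langle\psi,W\psi\rangle\lesssim\lambda Q$, and the same holds for
$\tilde\psi$. Equation~(\ref{lemma}) then gives
\begin{equation}
\label{r1}
\|A_1^\dagger\psi\|_-^2\lesssim\lambda^2Q\;,\qquad
|\langle\tilde\psi,A_1\psi\rangle|+|\langle\psi,A_1\tilde\psi\rangle|
\lesssim\lambda Q\;.
\end{equation}
In $\|A_1\psi\|_-=\sup_\phi|\langle\phi,A_1\psi\rangle|/\|\phi\|_+$ we may
restrict $\phi$ to the sets of wave vectors reached from the tree by one
splitting. Apart from at most three members, such a set is a sequence whose
wave numbers at least double at each step. On these sets
$W\le2(\sum q)^2\lesssim\sum q^2\le S/D$, and Eq.~(\ref{lemma}) gives
\begin{equation}
\label{r2}
\|A_1\psi\|_-^2\lesssim\lambda Q\;.
\end{equation}
The tilde operation reverses $A$ and preserves $S$ and $F$, so
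$F=\cL^\dagger\tilde\psi-\tilde r$. Together with
$\cL^{-1}F=\psi-\cL^{-1}r$, this yields the identity
\begin{equation}
\langle F,\cL^{-1}F\rangle=Q-\langle\tilde\psi,r\rangle
+\langle\tilde r,\cL^{-1}r\rangle\;.
\end{equation}
By Eq.~(\ref{res}) the last term is at most $\|r\|_-^2$ in modulus.
Equations~(\ref{r0})--(\ref{r2}) therefore prove
\begin{equation}
\label{step}
\gamma=\gamma_*(0)\,[1+O(\lambda)]\;.
\end{equation}

Next we integrate Eq.~(\ref{flow}). It can be written as
$y=-\gamma_*'(1+\vartheta\gamma_*/\gamma_c)$, with
$\vartheta=\alpha^4q^2h\gamma_c/R$. Since $0\le-\gamma_*'\le y$,
\begin{equation}
\label{int}
\left|\gamma^{(2)}-\gamma_*(0)-\frac{\gamma_*(0)^2}{2\gamma_c}\right|
\le\gamma_*(0)\int_0^\Lambda\frac{y}{\gamma_c}\,|\vartheta-1|\,dq\;.
\end{equation}
We introduce the screening wave number $q_s=2\pi e^2(\chi_1+\chi_2)/\kappa$.
The quantity $\vartheta$ is the ratio of $h\chi_1\chi_2/(\chi_1+\chi_2)$ to
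$R/D_sq^2$. Both lie between 1 and $1+q_s/q$, and the first is also at most
$1+q_sd/2$. Thus $|\vartheta-1|\le\min(q_s/q,\,1+q_sd/2)$. Furthermore,
$\chi_1\chi_2\det K$ lies between $1+q_s/q$ and its square, so that
\begin{equation}
\label{yb}
\frac{q^2e^{-2qd}}{(q+q_s)^3}\le\frac{D_s^2}{g^2}\,\frac{y}{\gamma_c}
\le\frac{e^{-2qd}}{q+q_s}\;.
\end{equation}
Splitting the integral in Eq.~(\ref{int}) at $q_s$ bounds it by
$(g/D_s)^2(5/4+\ln2)<\lambda/2$. Now $\bar\gamma$ solves
$\bar\gamma+\bar\gamma^2/2\gamma_c=\gamma^{(2)}$, and the inverse of the
function on the left is increasing, concave, and zero at the origin. Hence
$\gamma_*(0)$ and $\bar\gamma$ agree within a factor $1+\lambda/2$. With
Eq.~(\ref{step}), this proves Eq.~(\ref{main}) for all $\lambda$ up to some
pure number $\lambda_0$.

Larger couplings follow by scaling. Multiplying both $D_j$ by $t$ changes $S$
to $tS$ and $\lambda$ to $\lambda/t^2$. With $\Phi=(tS-A)^{-1}F$,
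\begin{equation}
\left|\frac{d}{dt}\langle F,\Phi\rangle\right|
=|\langle\tilde\Phi,S\Phi\rangle|\le\langle\Phi,S\Phi\rangle
=\frac{\langle F,\Phi\rangle}{t}\;,
\end{equation}
so that $|d\ln\gamma/d\ln t|\le1$. The same inequality holds for
$\bar\gamma$, because $\gamma_c\propto t$ and $\gamma^{(2)}\propto1/t$.
Between $\lambda_0$ and any larger $\lambda$, the ratio $\gamma/\bar\gamma$
thus changes by at most a factor $\lambda/\lambda_0$. This completes the
proof of Eq.~(\ref{main}).

We turn to the consequences for the magnetic enhancement. Let us write
$\rho^{(2)}=\rho_c(g/D_s)^2L$. For weak screening,
$q_s\ll q_m=\min(\Lambda,1/d)$, Eq.~(\ref{yb}) shows that $L$ is a Coulomb
logarithm:
\begin{equation}
\bar\rho=\rho_c\left[\sqrt{1+2g^2L/D_s^2}-1\right]\;,\qquad
L=\ln(q_m/q_s)+O(1)\;.
\end{equation}
At any fixed values of $g/D_j$, the drag $\rho/\rho_c$ therefore grows as
$\sqrt L$, and Eq.~(\ref{rpa}) overestimates it by a factor that diverges
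with $L$. When $\lambda\ll1$ and $g^2L\gg D_s^2$, the diffusion constants
cancel altogether:
\begin{equation}
\label{bohm}
\rho\simeq\frac{eB\,\chi_1\chi_2}{\kappa\,n_1n_2}
\sqrt{\frac{2\pi TL}{\chi_1+\chi_2}}\;.
\end{equation}
The relative corrections are of order $\lambda$ and $D_s/g\sqrt L$. Apart
from the logarithm, the friction is now of first order in $e^2/\kappa$. For
two identical nondegenerate wells $\chi_j=n/T$, and
\begin{equation}
\rho\simeq\frac{B}{ne}\;\frac{e^2\sqrt{\pi n}}{\kappa T}\;\sqrt L\;.
\end{equation}
This is the Hall resistivity times the plasma parameter times $\sqrt L$, with
coefficient one. Landau quantization enters Eq.~(\ref{bohm}) through
$\chi_j$. For a narrow spin-degenerate level filled to a fraction $\bar\nu$
in both wells, $T\chi_j=\bar\nu(1-\bar\nu)/\pi\alpha^2$. On the weakly
screened flanks of a Shubnikov-de Haas peak, Eq.~(\ref{bohm}) then replaces
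the second-order profile $[\bar\nu(1-\bar\nu)]^2L/D$ by
$[\bar\nu(1-\bar\nu)]^{3/2}\sqrt L$.

Screening decides whether the higher orders matter. Equation~(\ref{yb}) gives
$L\le1/2q_sd$, so for $q_sd\ge1$ our result shows that Eq.~(\ref{rpa}) is
correct up to a relative error $O(\lambda)$. Equation~(\ref{bohm}), on the
other hand, is an asymptotic law that needs a large logarithm, which points
to dilute wells or to nearly full or empty levels. For $\lambda$ of order one
or larger, Eq.~(\ref{upper}) and the $\sqrt L$ growth remain valid, but we
have not fixed the coefficient. The regime $T\lesssim\Gamma$ and ballistic
momentum transfers, treated at second order in Ref.~\cite{go}, lie outside
the model.

In summary, we have determined the strong-field drag between two diffusive
quantum wells to all orders in the interaction, with an error bound that is
uniform in screening and separation. The second-order formula is an upper
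limit on the magnetic enhancement. When screening is weak, the drag damps the
fluctuations that produce it, and the enhancement crosses over to the
mobility-independent law~(\ref{bohm}).

\end{document}
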